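\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\sv{\mathsf v}
\newcommand\sw{\mathsf w}
\newcommand\sz{\mathsf z}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title[Small breathers of the nonlinear Klein-Gordon equation]
{Small breathers of the nonlinear Klein-Gordon equation:\\
quantization of the energy and a sharp gap for the period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study breathers of small energy $E$ for a class of Klein-Gordon equations on the line. We prove that their minimal period is either $2\pi+O(E^2)$ or at least $(1024\pi-o(1))E^{-2}$, and that the constant $1024\pi$ is optimal. In the first case, asymptotically all the energy is carried by a chain of distant sine-Gordon breathers of equal amplitude. This removes the amplitude-energy assumption from a theorem of Kowalczyk and Martel, and extends that theorem from bounded periods to the optimal range. When the coefficient of the quadratic term decays exponentially, we also show that the breathers of the chain are in phase, and we derive nonexistence results from the Fermi golden rule.
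\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
This article concerns real solutions of
\begin{equation}\label{eq:kg}
\partial_t^2\phi=\partial_x^2\phi-\phi+U(x)\phi^2+\frac16\phi^3+p(\phi),\qquad (t,x)\in\R\times\R,
\end{equation}
under the standing assumptions
\begin{equation}\label{eq:Up}
U\in\mathcal S(\R,\R),\qquad p\in\mathcal C^\infty(\R,\R),\qquad p(\phi)=O(\phi^4)\ \text{ as }\phi\to0.
\end{equation}
By a \emph{breather} we mean a nonzero solution, periodic in time, with $(\phi,\partial_t\phi)\in\mathcal C(\R,H^1\times L^2)$. Its conserved energy is
\[
E(\phi)=\int\Bigl(\frac12\bigl((\partial_t\phi)^2+(\partial_x\phi)^2+\phi^2\bigr)-\frac13U\phi^3-F(\phi)\Bigr)dx,
\qquad F(\phi)=\frac{\phi^4}{24}+\int_0^\phi p .
\]
The sine-Gordon equation $\partial_t^2\phi=\partial_x^2\phi-\sin\phi$ belongs to this class. It has the breathers
\[
\mathcal B_\eps(t,x)=4\arctan\Bigl(\frac\eps\omega\,\frac{\cos\omega t}{\cosh\eps x}\Bigr),\qquad \eps^2+\omega^2=1,\qquad E(\mathcal B_\eps)=16\eps .
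\]
For small $\eps$, they are close to $\eps Q(\eps x)\cos\omega t$, where
\[
Q=4\sech,\qquad Q''-Q+\frac18Q^3=0,\qquad \int Q^2=32 .
\]

Breathers are expected to be exceptional outside the integrable case; see the formal analysis of Segur and Kruskal \cite{SK} and the rigidity results in \cite{BMW,De,Ki}. For $U=0$, Coron \cite{Co} showed that a period cannot be smaller than $2\pi$. For $U=0$ and odd analytic $p$, Gomide, Guardia, Seara and Zeng \cite{GGSZ} studied $T$-periodic solutions whose Fourier coefficients have $\ell^1$ norm at most $\rho T^{-1/2}$, for some small $\rho$. They showed that such a breather has a period close to $2\pi$, described its first and last bumps, and excluded single-bump breathers for generic $p$.

Our starting point is the work of Kowalczyk and Martel \cite{KM1}. They consider sequences of $T_k$-periodic breathers $\phi_k$ of \eqref{eq:kg} such that
\begin{enumerate}
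\item[(H1)] $\sup_kT_k<+\infty$;
\item[(H2)] $\alpha_k:=\sup_t\|\phi_k(t)\|_{H^1}^2\to0$;
\item[(H3)] $T_k^{-1}\int_0^{T_k}\|\phi_k(t)\|_{L^\infty}^2dt\geq c\,\alpha_k^2$ for some $c>0$.
\end{enumerate}
By \cite[Theorem 1]{KM1}, a subsequence is asymptotic, in a rescaled $L^2$ norm, to a sum of a fixed number of distant sine-Gordon breathers, whose rescaled centers go to infinity if $\widehat U(\sqrt3)\neq0$. The sequel \cite{KM2} extends the decomposition to quadratic terms that are not localized, still for bounded periods and under a version of (H3).

It is natural to ask whether (H2) alone is enough. We show that (H3) can be removed, provided that the number of bumps may depend on $k$. We also show that (H1) cannot be removed, and we find exactly how far it can be relaxed.

\begin{theorem}\label{th:1}
Assume \eqref{eq:Up}. Let $\{\phi_k\}_k$ be a sequence of breathers of \eqref{eq:kg} satisfying \textnormal{(H2)}, with periods $T_k$ and energies $E_k$. Suppose that
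\begin{equation}\label{eq:H}
\limsup_{k\to+\infty}T_kE_k^2<1024\pi .
\end{equation}
Then, for $k$ large, there exist $\omega_k\in(0,1)$, an integer $J_k\geq1$, centers $r_{1,k}<\dots<r_{J_k,k}$ and phases $\theta_{j,k}$ with the following properties, where $\eps_k=\sqrt{1-\omega_k^2}$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \emph{Minimal period and quantization of the energy.} The minimal period of $\phi_k$ is $2\pi/\omega_k$, and
\[
E_k=16J_k\eps_k(1+o(1)),\qquad\text{so that}\qquad \frac1{\omega_k}=1+\frac{E_k^2}{512J_k^2}(1+o(1)).
\]
\item \emph{Decomposition in the energy space.} The function
\[
\eta_k(t,x)=\phi_k(t,x)-\eps_k\sum_{j=1}^{J_k}Q(\eps_kx-r_{j,k})\cos(\omega_kt-\theta_{j,k})
\]
satisfies
\[
\sup_{t\in\R}\|(\eta_k,\partial_t\eta_k)(t)\|_{H^1\times L^2}^2=o(E_k),\qquad \|\eta_k\|_{L^\infty(\R^2)}=o(\eps_k).
\]
Moreover, $\inf_{i\neq j}|r_{i,k}-r_{j,k}|\to+\infty$.
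\item \emph{Fermi golden rule.} If $\widehat U(\sqrt3)\neq0$, then $\min_j|r_{j,k}|\to+\infty$.
\end{enumerate}
\end{theorem}

Neither the constant nor the strict inequality in \eqref{eq:H} can be improved.

\begin{theorem}\label{th:2}
For every $\tau\in[1024\pi,+\infty)$, the sine-Gordon equation has a sequence of breathers $\phi_k$ satisfying \textnormal{(H2)} and \textnormal{(H3)}, whose minimal periods $T_k$ satisfy $T_kE_k^2\to\tau$. Thus \textnormal{(i)} of Theorem \ref{th:1} fails. If $\tau>1024\pi$, there is moreover $c>0$ such that
\begin{equation}\label{eq:poly}
\sup_{t\in\R}\|\phi_k(t)-\RE(ae^{i\omega t})\|_{L^2}^2\geq cE_k\quad\text{for all $\omega\in\R$ and $a\in L^2(\R,\C)$},
\end{equation}
so that \textnormal{(ii)} fails as well, for every choice of the parameters.
\end{theorem}

The potentials that motivate the model in \cite{KM1} decay exponentially. For such potentials, including $U=0$, we can say more.

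\begin{theorem}\label{th:3}
In the setting of Theorem \ref{th:1}, assume that $|U(x)|\leq Ce^{-\gamma_0|x|}$ for some $\gamma_0>0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \emph{Synchronization.} The phases $\theta_{j,k}$ can be chosen independent of $j$.
\item \emph{No single bump.} If $\widehat U(\sqrt3)\neq0$, then $r_{1,k}\to-\infty$ and $r_{J_k,k}\to+\infty$. In particular, $J_k\geq2$ for $k$ large.
\item \emph{Nonexistence.} If $\widehat U(\sqrt3)\neq0$ and $p$ is odd, then no sequence of breathers satisfies \textnormal{(H2)} and \eqref{eq:H}.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $E_k$ is comparable to $\alpha_k$ (Lemma \ref{le:bd}), assumptions (H1) and (H2) imply $T_kE_k^2\to0$. By (i) and (ii) of Theorem \ref{th:1}, assumption (H3) holds if and only if $J_k$ is bounded. Extracting a subsequence, we then recover \cite[Theorem 1]{KM1}, with convergence in the energy norm. We also see that the integer $n_\star=\lim T_k/2\pi$ of that theorem equals $1$ when $T_k$ is the minimal period.
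\end{remark}

\begin{remark}
Theorem \ref{th:1} gives a gap in the set of minimal periods. For every $\tau<1024\pi$, the minimal period $T$ of any sufficiently small breather satisfies
\[
2\pi<T<2\pi\Bigl(1+\frac{E^2}{500}\Bigr)\qquad\text{or}\qquad T>\frac{\tau}{E^2}.
\]
The constant has a simple explanation. Two small sine-Gordon breathers with parameters $\eps_1>\eps_2$ have a common period $T$ only if $\eps_1^2-\eps_2^2\geq(4\pi-o(1))/T$, and their total energy is $16(\eps_1+\eps_2)$.
\end{remark}

\begin{remark}
We do not know whether $J_k$ can be unbounded, or even whether $J_k\geq2$ occurs for some $U$ and $p$. We do not describe the breathers with periods above the threshold, and we do not treat the nonlocalized quadratic terms of \cite{KM2}.
\end{remark}

\subsection{Sketch of the proof}
The proof of Theorem \ref{th:1} has two parts.

We first show that $\phi_k$ has a period close to $2\pi$. When $T_k$ is of order $E_k^{-2}$, many Fourier modes compete, and the local limits of $\phi_k$ are periodic solutions, up to a phase, of the cubic Schr\"odinger equation. Using the Lax pair of Zakharov and Shabat \cite{ZS}, we prove that under \eqref{eq:H} the nonzero limits are solitons. The difference between $\phi_k$ and a suitable time translate solves a linear equation, and it has no resonant mode and no radiation at $-\infty$. We deduce that it vanishes, using Kaup's solutions \cite{Ka} of the linearized equation.

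We then regard $x$ as the evolution variable, as in \cite{Co,We,GGSZ}, and we study the dominant mode, as in \cite{SK,GGSZ,KM1}. In place of concentration-compactness, we use two identities that hold at each point $x$. Together with a bound on the radiation that does not depend on the number of bumps, they keep the dominant mode close to the homoclinic orbits generated by $Q$ on the whole line. This is what replaces (H3).

\subsection{Notation}
We set $f=F'$ and $q=U\phi^2+f(\phi)$. For a $T$-periodic function $g$ of time, $\av g$ is its mean value and $[g]_n=\av{ge^{-2\pi int/T}}$ is its $n$th Fourier coefficient. Lebesgue norms in time are taken over one period, with the normalized measure. We write $\widehat U(\xi)=\int e^{-i\xi x}U(x)dx$. We set $D_x=[x,+\infty)$ for $x\geq0$, and $D_x=(-\infty,x]$ for $x<0$. The constants in $\lesssim$ and $\approx$ never depend on $k$.

\section{Energy bounds and pointwise identities}

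We begin with the variation of constants formula.

\begin{lemma}\label{le:gr}
Let $\lambda\in\R\setminus\{0\}$, and let $c\in H^2(\R)$ satisfy $-c''+\lambda c=g\in L^1(\R)$. If $\lambda>0$, then $c=(2\sqrt\lambda)^{-1}e^{-\sqrt\lambda|\cdot|}*g$. If $\lambda=-\xi^2<0$, then $\widehat g(\pm\xi)=0$ and
\begin{equation}\label{eq:vo}
e^{\mp i\xi x}(c'\pm i\xi c)(x)=-\int_{-\infty}^xe^{\mp i\xi x'}g(x')dx'=\int_x^{+\infty}e^{\mp i\xi x'}g(x')dx'.
\end{equation}
In both cases, $|\lambda|^{1/2}\|c\|_{L^\infty}\leq\|g\|_{L^1}$ and $\|c'\|_{L^\infty}\leq\|g\|_{L^1}$.
\end{lemma}
\begin{proof}
The case $\lambda>0$ is standard. The left-hand side of \eqref{eq:vo} tends to $0$ at $\pm\infty$, and its derivative is $-e^{\mp i\xi x}g$.
\end{proof}

In the rest of this section, $\phi$ is a $T$-periodic breather of energy $E$, and $\alpha=\sup_t\|\phi(t)\|_{H^1}^2$ is small. All constants are independent of $T$. With $\Omega=2\pi/T$, the functions $c_n=[\phi]_n$ belong to $H^2$ and solve
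\begin{equation}\label{eq:cn}
-c_n''+(1-n^2\Omega^2)c_n=[q]_n\in L^1\cap L^2 .
\end{equation}

\begin{lemma}\label{le:id}
The map $x\mapsto(\phi,\partial_x\phi)(\cdot,x)$ is continuous into $H^1_t\times L^2_t$ and tends to $0$ at $\pm\infty$. Moreover, the function
\[
H(x)=\av{(\partial_x\phi)^2+(\partial_t\phi)^2-\phi^2+2F(\phi)}
\]
and the mean energy flux satisfy
\begin{equation}\label{eq:id}
H'=-2U\av{\phi^2\partial_x\phi},\qquad H(\pm\infty)=0,\qquad \av{\partial_t\phi\,\partial_x\phi}\equiv0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $e_n=|c_n'|^2+(1+n^2\Omega^2)|c_n|^2$. Then $e_n'=2\RE\bar c_n'(2c_n-[q]_n)$, and so
\begin{equation}\label{eq:en}
\sum_n\|e_n\|_{L^\infty}\leq\sum_n\|e_n'\|_{L^1}\lesssim\av{\|\partial_x\phi\|_{L^2}^2}^{1/2}\av{\|\phi\|_{L^2}^2}^{1/2}.
\end{equation}
This proves the first assertion. By \eqref{eq:cn},
\[
\bigl(|c_n'|^2+(n^2\Omega^2-1)|c_n|^2\bigr)'=-2\RE\bar c_n'[q]_n,\qquad
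\RE(in\Omega c_n\bar c_n')'=-\RE\bigl(in\Omega c_n\overline{[q]_n}\bigr).
\]
The right-hand sides are summable in $L^1(\R)$, with sums $-2\av{q\,\partial_x\phi}$ and $-\av{q\,\partial_t\phi}=0$. This gives \eqref{eq:id}.
\end{proof}

Most of the next lemma is contained in \cite[Lemma 1]{KM1}.

\begin{lemma}\label{le:bd}
We have $E\approx\alpha$, and
\begin{gather*}
\av{\|\phi\|_{L^2}^2}=E+O(E^3),\qquad \av{\|\partial_t\phi\|_{L^2}^2}\lesssim E,\qquad\av{\|\partial_x\phi\|_{L^2}^2}\lesssim E^3,\\
\av{\|\phi\|_{L^\infty}^4}\lesssim E^4,\qquad \sup_x\av{\phi^2+(\partial_t\phi)^2+(\partial_x\phi)^2}\lesssim E^2 .
\end{gather*}
\end{lemma}
\begin{proof}
Averaging $\frac d{dt}\int\phi\partial_t\phi$ over a period gives
\begin{equation}\label{eq:eq}
\int\av{(\partial_t\phi)^2-(\partial_x\phi)^2-\phi^2+\phi q}=0 .
\end{equation}
By \eqref{eq:id}, $H$ decays rapidly and $\int H=-\int xH'=-\frac23\int(xU)'\av{\phi^3}$. Subtracting \eqref{eq:eq}, we find that $D=\av{\|\partial_x\phi\|_{L^2}^2}$ satisfies
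\[
2D=\int\Bigl\langle\phi q-2F(\phi)-\frac23(xU)'\phi^3\Bigr\rangle\lesssim\av{\|\phi\|_{L^\infty}^3}+\alpha\av{\|\phi\|_{L^\infty}^2}.
\]
Since $\av{\|\phi\|_{L^\infty}^4}\leq\alpha D$, we get $D\lesssim(\alpha D)^{3/4}+\alpha(\alpha D)^{1/2}$, hence $D\lesssim\alpha^3$. The averaged nonlinear terms in $E$ and in \eqref{eq:eq} are therefore $O(\alpha^3)$. It follows that $\av{\|\phi\|_{L^2}^2}$ and $\av{\|\partial_t\phi\|_{L^2}^2}$ both equal $E+O(\alpha^3)$, and in particular $E\lesssim\alpha$. Conservation of the energy gives $2E\geq\alpha-C\alpha^{3/2}$. The last estimate follows from \eqref{eq:en}.
\end{proof}

\section{Proof of Theorem \ref{th:1}}

Throughout this section, $\{\phi_k\}_k$ satisfies (H2) and \eqref{eq:H}. The first three subsections prove the following statement.

\begin{proposition}\label{pr:per}
There exist $\omega_k\to1$ such that $2\pi/\omega_k$ is a period of $\phi_k$.
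\end{proposition}

\subsection{Rescaled variables and envelopes}
It suffices to prove that every subsequence has a further subsequence for which Proposition \ref{pr:per} holds, so we extract subsequences freely. If $T_kE_k^2<1$, we replace $T_k$ by a multiple for which $T_kE_k^2\in[1,2]$. We may thus assume that
\[
T_kE_k^2\to\tau\in[1,1024\pi),\qquad \frac{T_k}{2\pi}=n_k+\beta_k,\qquad n_k\in\mathbb N,\qquad\beta_k\to\beta\in[0,1).
\]
Note that $n_k\to+\infty$. In the proof of the proposition, constants may depend on $\beta$. Set
\[
\delta_k=\sqrt{\frac{4\pi}{T_k}}\approx E_k,\qquad v_k(s,y)=\frac1{2\delta_k}\phi_k\Bigl(\frac{T_k}{2\pi}s,\frac y{\delta_k}\Bigr).
\]
The function $v_k$ is $2\pi$-periodic in $s$, and \eqref{eq:cn} becomes
\begin{equation}\label{eq:v}
-[v_k]_n''+\lambda_{k,n}[v_k]_n=[G_k(v_k)]_n,\qquad G_k(v)=U_kv^2+\frac23v^3+\frac{p(2\delta_kv)}{2\delta_k^3},
\end{equation}
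where
\[
U_k(y)=\frac2{\delta_k}U\Bigl(\frac y{\delta_k}\Bigr),\qquad\lambda_{k,n}=\frac{(n_k+\beta_k)^2-n^2}{2(n_k+\beta_k)}.
\]
The sequence $U_k$ is bounded in $L^1$. The last term of $G_k(v_k)$ is $o(1)|v_k|^3$, because $\|\phi_k\|_{L^\infty}\to0$. Let $d_{k,n}=1+\bigl||n|-n_k\bigr|$. Since $\beta<1$, for $k$ large we have
\begin{equation}\label{eq:la}
|\lambda_{k,n}|\gtrsim d_{k,n}\ \text{ if }|n|\neq n_k,\qquad\lambda_{k,n}<0\ \text{ if }|n|>n_k .
\end{equation}
For fixed $j\in\Z$, we have $\lambda_{k,j-n_k}\to\beta+j$. We also note that
\begin{equation}\label{eq:sum}
\sum_{d_{k,n}>M}d_{k,n}^{-3/2}\lesssim(1+M)^{-1/2}\qquad(M\geq0).
\end{equation}

We call a sequence of real functions $z_k(s,y)$, $2\pi$-periodic in $s$, \emph{admissible} if there is $C$ such that
\[
\Bigl(\sum_{d_{k,n}>M}\|[z_k]_n\|_{L^\infty}^{3/2}\Bigr)^{2/3}\leq C(1+M)^{-1/12}\qquad\text{for all $k$ and all $M\geq0$},
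\]
and if, for each $j$, the functions $[z_k]_{j-n_k}$ are uniformly equicontinuous on $\R$. Given points $y_k$, we can then extract a subsequence such that $[z_k]_{j-n_k}(\cdot+y_k)\to\sz_j$ locally uniformly, for all $j\in\Z$. We call $\sz=\sum_j\sz_j(y)e^{ijs}$ the \emph{envelope} of $z_k$ at $y_k$. By the Hausdorff-Young inequality, $z_k$ is bounded in $L^\infty_yL^3_s$ and $\sz$ belongs to this space.

\begin{lemma}\label{le:pr}
Let $z_k^{(1)},z_k^{(2)},z_k^{(3)}$ be admissible, with envelopes $\sz^{(1)},\sz^{(2)},\sz^{(3)}$ at $y_k$. For every $j\in\Z$, we have $[z_k^{(1)}z_k^{(2)}]_{j-n_k}\to0$ uniformly on $\R$, and, locally uniformly,
\[
[z_k^{(1)}z_k^{(2)}z_k^{(3)}]_{j-n_k}(\cdot+y_k)\to[\bar\sz^{(1)}\sz^{(2)}\sz^{(3)}+\sz^{(1)}\bar\sz^{(2)}\sz^{(3)}+\sz^{(1)}\sz^{(2)}\bar\sz^{(3)}]_j .
\]
\end{lemma}
\begin{proof}
Deleting the modes with $d_{k,n}>M$ changes each function and each envelope by $O(M^{-1/12})$ in $L^\infty_yL^3_s$. We may therefore assume that each function has the form $2\RE(e^{-in_ks}P_k)$, where $P_k$ is a trigonometric polynomial of degree at most $M$. Both claims then follow by expanding the products, once $n_k>3M+|j|$.
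\end{proof}

\begin{lemma}\label{le:v}
The sequence $v_k$ is admissible, and it is bounded in $L^\infty_sL^2_y\cap L^2_sH^1_y\cap L^2_yL^6_s$.
\end{lemma}
\begin{proof}
By Lemma \ref{le:bd}, $v_k$ is bounded in $L^\infty_sL^2_y\cap L^2_sH^1_y\cap L^4_sL^\infty_y$. Hence $v_k^3$ is bounded in $L^2_sL^2_y$, and
\[
\int\|G_k(v_k)\|_{L^2_s}\|v_k\|_{L^2_s}dy\lesssim\|U_k\|_{L^1}\|v_k\|_{L^4_sL^\infty_y}^3+\|v_k^3\|_{L^2_sL^2_y}\|v_k\|_{L^2_sL^2_y}\lesssim1 .
\]
Testing \eqref{eq:v} against $[v_k]_n$ gives
$|\lambda_{k,n}|\|[v_k]_n\|_{L^2}^2\leq\|[v_k]_n'\|_{L^2}^2+\int|[G_k(v_k)]_n||[v_k]_n|$. Summing over $n$, we obtain
\[
\sum_n\bigl(d_{k,n}\|[v_k]_n\|_{L^2}^2+\|[v_k]_n'\|_{L^2}^2\bigr)\lesssim1,\qquad\text{hence}\qquad\sum_nd_{k,n}^{1/2}\|[v_k]_n\|_{L^\infty}^2\lesssim1 .
\]
The first bound gives equicontinuity. The second one, together with H\"older's inequality ($\frac23=\frac16+\frac12$) and \eqref{eq:sum}, gives admissibility. Finally, by the Hausdorff-Young and H\"older inequalities ($\frac56=\frac13+\frac12$),
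\[
\|v_k(\cdot,y)\|_{L^6_s}^2\leq\|[v_k]_n(y)\|_{\ell^{6/5}}^2\lesssim\sum_nd_{k,n}|[v_k]_n(y)|^2,
\]
and it remains to integrate in $y$.
\end{proof}

\subsection{A rigidity result for the Schr\"odinger equation}
The envelopes of $v_k$ are governed by
\begin{equation}\label{eq:nls}
i\partial_su+\partial_y^2u+2|u|^2u=0 .
\end{equation}
Recall that any $H^1$ datum generates a global solution in $\mathcal C(\R,H^1)$, with constant $L^2$ norm \cite{Ca}.

\begin{proposition}\label{pr:nls}
Let $\beta\in[0,1)$, and let $u\in\mathcal C(\R,H^1)$ solve \eqref{eq:nls}, with
\[
u(s+2\pi)=e^{2\pi i\beta}u(s),\qquad0<\|u(s)\|_{L^2}^2<2 .
\]
Then $\beta>0$ and $u=e^{i(\beta s+\theta)}\sqrt\beta\sech(\sqrt\beta(y-r))$ for some $\theta,r\in\R$.
\end{proposition}

The proof applies to the time part of the Lax pair the classical method of the monodromy matrix; see \cite{FT} for background. No spatial decay beyond $H^1$ is available, so we give the details.

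\begin{proof}
\emph{Step 1. Regularity.} The function $u$ is bounded and uniformly continuous, and it tends to $0$ as $|y|\to\infty$, uniformly in $s$. Let $\sv=e^{-i\beta s}u$ and $G=2|\sv|^2\sv$, so that $-[\sv]_j''+(\beta+j)[\sv]_j=[G]_j$. Testing against $[\sv]_j$ and summing shows that $\sv\in L^2_yH^{1/2}_s\subset L^2_yL^4_s$. Hence $G\in L^1_yL^2_s$. By Lemma \ref{le:gr} and Minkowski's inequality, $\sum_{j\neq0}\|[\sv]_j'\|_{L^\infty}^2<\infty$. Each $[\sv]_j$ is in $H^2$, so the map $y\mapsto\partial_yu(\cdot,y)\in L^2(0,2\pi)$ is continuous and tends to $0$ at $\pm\infty$.

\emph{Step 2. The monodromy matrix.} For $\zeta\in\C$, consider the Lax pair of \cite{ZS},
\[
\mathcal X=\begin{pmatrix}-i\zeta&u\\-\bar u&i\zeta\end{pmatrix},\qquad
\mathcal Y=\begin{pmatrix}-2i\zeta^2+i|u|^2&2\zeta u+i\partial_yu\\-2\zeta\bar u+i\partial_y\bar u&2i\zeta^2-i|u|^2\end{pmatrix}.
\]
For each $y$, let $\Phi$ solve $\partial_s\Phi=\mathcal Y\Phi$, $\Phi|_{s=0}=\mathrm{Id}$. We claim that
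\begin{equation}\label{eq:zc}
\partial_y\Phi=\mathcal X\Phi-\Phi\mathcal X_0,\qquad\mathcal X_0=\mathcal X|_{s=0}.
\end{equation}
For an arbitrary smooth function $u$, the difference $\Delta$ of the two sides vanishes at $s=0$ and satisfies
\[
\partial_s\Delta=\mathcal Y\Delta-(\partial_s\mathcal X-\partial_y\mathcal Y+\mathcal X\mathcal Y-\mathcal Y\mathcal X)\Phi .
\]
The matrix in parentheses is off-diagonal, and its two entries have the same modulus as the left-hand side of \eqref{eq:nls}. Apply this to space-time mollifications of our solution. The errors in \eqref{eq:nls} tend to $0$ uniformly. By Step 1, the matrices $\mathcal Y$ converge in $L^1(0,2\pi)$, uniformly in $y$. This proves \eqref{eq:zc}.

Let $\sigma_3=\operatorname{diag}(1,-1)$ and $\mathcal M(y,\zeta)=e^{-i\pi\beta\sigma_3}\Phi|_{s=2\pi}$. This matrix is entire in $\zeta$, of order at most $2$. It has determinant $1$ and is unitary for real $\zeta$. By \eqref{eq:zc}, the periodicity assumption and Step 1,
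\[
\partial_y\mathcal M=\mathcal X_0\mathcal M-\mathcal M\mathcal X_0,\qquad\lim_{y\to\pm\infty}\mathcal M=e^{-i\Theta\sigma_3},\qquad\Theta=\pi(4\zeta^2+\beta).
\]
In particular, $\operatorname{tr}\mathcal M=2\cos\Theta$. The meromorphic function
\[
R=\frac{i}{\sin\Theta}\,(\mathcal M-\cos\Theta\,\mathrm{Id})
\]
therefore satisfies, wherever $\sin\Theta\neq0$,
\begin{equation}\label{eq:R}
\operatorname{tr}R=0,\qquad\det R=-1,\qquad\partial_yR=\mathcal X_0R-R\mathcal X_0,\qquad\lim_{y\to\pm\infty}R=\sigma_3 .
\end{equation}
For real $\zeta$, the matrix $R$ is Hermitian with eigenvalues $\pm1$. Thus $R$ has no real pole, and $R(\bar\zeta)=R(\zeta)^*$. From now on, $u$ stands for $u(0,\cdot)$.

\emph{Step 3. The poles.} The zeros of $\sin\Theta$ in the upper half-plane are simple. They are the points $i\kappa/2$ with $\kappa>0$ and $\kappa^2\in\beta+\Z$. Suppose that $R$ has a pole at such a point, for some $y$. There, $\mathcal M-\cos\Theta\,\mathrm{Id}$ is nonzero and nilpotent, solves the differential equation in \eqref{eq:R}, and tends to $0$ as $y\to\pm\infty$. It can thus be written as $\binom{\psi_1}{\psi_2}(-\psi_2,\psi_1)$, where $\psi\neq0$ solves $\psi'=\mathcal X_0\psi$ and tends to $0$ at $\pm\infty$. The function $\mu=(|\psi_1|^2-|\psi_2|^2)/|\psi|^2$ satisfies
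\[
(\log|\psi|^2)'=\kappa\mu,\qquad|\mu'-\kappa(1-\mu^2)|\leq2|u|\sqrt{1-\mu^2}.
\]
Hence $\mu'\geq-|u|^2/\kappa$, and $\mu$ has limits at $\pm\infty$. These limits belong to $\{-1,1\}$, because $u\to0$. The decay of $\psi$ forces $\mu(\pm\infty)=\mp1$. By integration, we obtain the familiar bound $2\kappa\leq\|u\|_{L^2}^2$. Thus $\kappa<1$, and so $\kappa^2=\beta$. It follows that $P=(\zeta^2+\beta/4)R$ is entire. Being a quotient of entire functions of finite order, it has finite order.

\emph{Step 4. Conclusion.} By \eqref{eq:R},
\begin{equation}\label{eq:R2}
R_{12}'=-2i\zeta R_{12}-2uR_{11},\qquad R_{21}'=2i\zeta R_{21}-2\bar uR_{11},\qquad R_{11}^2+R_{12}R_{21}=1 .
\end{equation}
If $\sin\Theta\neq0$, then $R$ is bounded in $y$, so $|R_{12}|$ and $|R_{21}|$ are at most $\|u\|_{L^\infty}\|R_{11}\|_{L^\infty}/|\IM\zeta|$. The last identity in \eqref{eq:R2} and the limit $R_{11}\to1$ then give
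\[
R=\sigma_3+O(|\IM\zeta|^{-1})\qquad\text{for }|\IM\zeta|\geq2\|u\|_{L^\infty}.
\]
By the Phragm\'en-Lindel\"of principle in the two remaining half-strips, $R$ is bounded near $\zeta=\infty$. Hence $P$ is a polynomial of degree $2$ with leading coefficient $\sigma_3$:
\[
P_{11}=\zeta^2+\frac\beta4+A_1\zeta+A_0,\qquad P_{12}=B_1\zeta+B_0,\qquad P_{21}=\bar B_1\zeta+\bar B_0 .
\]
The last identity in \eqref{eq:R2} gives $A_1=0$ and $2A_0=-|B_1|^2$. The first one gives
\[
B_1=iu,\qquad B_1'=-2iB_0,\qquad B_0'=-2u\Bigl(\frac\beta4+A_0\Bigr).
\]
Therefore $u''=\beta u-2|u|^2u$. The first integrals $\IM\bar uu'$ and $|u'|^2-\beta|u|^2+|u|^4$ of this equation vanish, since $u\in H^1$. Hence $\beta>0$ and $u(0,\cdot)$ has the stated form. We conclude by uniqueness for \eqref{eq:nls}.
\end{proof}

\begin{lemma}\label{le:env}
Every envelope $\sv$ of $v_k$ is independent of $s$. Either $\sv=0$, or $\beta>0$ and $\sv=e^{i\theta}\sqrt\beta\sech(\sqrt\beta(y-r))$.
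\end{lemma}
\begin{proof}
The function $\sv$ is the weak limit of $e^{in_ks}v_k(s,y+y_k)$, so it belongs to $L^\infty_sL^2_y\cap L^2_sH^1_y$. By Lemma \ref{le:pr}, we can pass to the limit in \eqref{eq:v} with $n=j-n_k$; the term containing $U_k$ tends to $0$ in $L^1$. We get $-\sv_j''+(\beta+j)\sv_j=2[|\sv|^2\sv]_j$. This means that $u=e^{i\beta s}\sv$ solves \eqref{eq:nls} in the sense of distributions.

In particular, $\partial_su\in L^2_{\rm loc}(\R,H^{-1})$ and $u\in\mathcal C(\R,L^2)$. Choose $s_0$ with $u(s_0)\in H^1$, and let $\tilde u\in\mathcal C(\R,H^1)$ be the solution with the same value at $s_0$. Then
\[
\Bigl|\frac d{ds}\|u-\tilde u\|_{L^2}^2\Bigr|\lesssim(\|u\|_{L^\infty}^2+\|\tilde u\|_{L^\infty}^2)\|u-\tilde u\|_{L^2}^2,
\]
so $u=\tilde u$ by Gronwall's lemma. Finally, counting the modes near $n_k$ and near $-n_k$, and using Lemma \ref{le:bd},
\[
2\|u(s)\|_{L^2}^2\leq\liminf_k\av{\|v_k\|_{L^2}^2}=\lim_k\frac{E_k}{4\delta_k}=\frac14\sqrt{\frac\tau{4\pi}}<4 .
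\]
If $u\neq0$, Proposition \ref{pr:nls} applies.
\end{proof}

\subsection{Reduction of the period}
Let $\tilde v_k(s,y)=v_k(s+2\pi/n_k,y)$. This sequence is admissible and has the same envelopes as $v_k$. We prove that $w_k=\tilde v_k-v_k$ vanishes for $k$ large. Then $T_k/n_k$, which tends to $2\pi$, is a period of $\phi_k$, and Proposition \ref{pr:per} follows.

By construction, $[w_k]_{\pm n_k}=0$ and
\begin{equation}\label{eq:w}
-[w_k]_n''+\lambda_{k,n}[w_k]_n=[V_kw_k]_n,
\end{equation}
where
\[
V_k=U_k(v_k+\tilde v_k)+\frac23(v_k^2+v_k\tilde v_k+\tilde v_k^2)+o(1)(v_k^2+\tilde v_k^2).
\]
Set $\rho_k(y)=\|V_k(\cdot,y)\|_{L^3_s}$ and $W_k(y)=\|[w_k]_n(y)\|_{\ell^{3/2}}$. By Lemma \ref{le:v}, $\int\rho_k\leq C_1$ for some constant $C_1$, and $W_k$ is continuous and tends to $0$ at infinity. Using the Hausdorff-Young inequality twice,
\begin{equation}\label{eq:Vw}
\|[V_kw_k]_n(y)\|_{\ell^3}\leq\|V_kw_k\|_{L^{3/2}_s}\leq\rho_k(y)W_k(y).
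\end{equation}

Suppose that $w_k\neq0$ along a subsequence. Fix a large $K$, and let $y_k$ be a maximum point of $W_k(y)\exp(-K\int_{-\infty}^y\rho_k)$. As \eqref{eq:w} is linear, we may divide $w_k$ by a constant so that $W_k(y_k)=1$. Then $W_k(y)\leq\exp(K\int_{y_k}^y\rho_k)$, which gives
\begin{equation}\label{eq:K}
\int_\R\rho_kW_k\leq C_1e^{KC_1},\qquad\int_{-\infty}^{y_k}\rho_kW_k\leq\frac1K .
\end{equation}
By \eqref{eq:Vw}, the first bound in \eqref{eq:K} and Minkowski's inequality, the sequence $(\|[V_kw_k]_n\|_{L^1})_n$ is bounded in $\ell^3$, uniformly in $k$. By Lemma \ref{le:gr}, \eqref{eq:la}, \eqref{eq:sum} and H\"older's inequality ($\frac23=\frac13+\frac13$), the normalized sequence $w_k$ is admissible. Let $\sw$ and $\sv$ be envelopes of $w_k$ and $v_k$ at $y_k$. Then
\begin{equation}\label{eq:no}
\sw_0=0,\qquad2\sum_j|\sw_j(0)|^{3/2}=1 .
\end{equation}
For $|n|>n_k$, we can use \eqref{eq:vo}, integrating from $-\infty$. The same argument, with the second bound in \eqref{eq:K}, then gives
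\begin{equation}\label{eq:in}
\sum_{j\geq1}\sup_{y\leq0}|\sw_{-j}(y)|^{3/2}\leq C_2K^{-3/2},
\end{equation}
where $C_2$ does not depend on $K$. By Lemmas \ref{le:pr} and \ref{le:env}, the bounded functions $\sw_j$ solve
\begin{equation}\label{eq:lin}
-\sw_j''+(\beta+j)\sw_j=4|\sv|^2\sw_j+2\sv^2\,\overline{\sw_{-j}} .
\end{equation}
We claim that
\begin{equation}\label{eq:cl}
\max\bigl(|\sw_j(0)|,|\sw_{-j}(0)|\bigr)\leq\sup_{y\leq0}|\sw_{-j}(y)|\qquad\text{for all }j\geq1 .
\end{equation}
If $\sv=0$, then $\sw_j=0$ for $j\geq1$, and the claim is clear. Otherwise, with the notation of Lemma \ref{le:env}, set $X=e^{-i\theta}\sw_{-j}$, $Y=e^{i\theta}\overline{\sw_j}$ and $\nu=j/\beta>1$. In the variable $z=\sqrt\beta(y-r)$, equation \eqref{eq:lin} reads
\[
X''+(\nu-1)X+(4X+2Y)\sech^2z=0,\qquad Y''-(\nu+1)Y+(4Y+2X)\sech^2z=0 .
\]
A basis of solutions, which can be checked by substitution (see \cite{Ka}), is given by
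\begin{align*}
(X,Y)&=e^{i\xi z}\bigl((\xi+i\tanh z)^2,\ \sech^2z\bigr),&&\xi=\pm\sqrt{\nu-1},\\
(X,Y)&=e^{i\xi z}\bigl(\sech^2z,\ (\xi+i\tanh z)^2\bigr),&&\xi=\pm i\sqrt{\nu+1}.
\end{align*}
Of the last two solutions, one is unbounded only at $+\infty$ and the other only at $-\infty$. A bounded solution is therefore a combination of the first two, with coefficients $c_\pm$. It satisfies
\[
\max(\|X\|_{L^\infty},\|Y\|_{L^\infty})\leq\nu(|c_+|+|c_-|)=\limsup_{z\to-\infty}|X(z)|,
\]
which proves \eqref{eq:cl}.

From \eqref{eq:no}, \eqref{eq:in} and \eqref{eq:cl}, we get $1\leq4C_2K^{-3/2}$. This is false for $K$ large, and Proposition \ref{pr:per} is proved.

\subsection{Estimates on the dominant mode}\label{s:dom}
We return to the full sequence and to the original variables, and we omit the index $k$, which is always large. Fourier coefficients now refer to the period $2\pi/\omega$ of Proposition \ref{pr:per}. Let $\lambda=1-\omega^2$; we know that $\lambda\to0$, but we do not yet know its sign. Write
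\[
a=2c_1,\qquad h=c_0,\qquad\phi_\star=\RE(ae^{i\omega t}),\qquad\phi_\perp=\phi-\phi_\star .
\]
For $|n|\geq2$, let $\xi_n=\sqrt{n^2\omega^2-1}\approx|n|$. Define the following functions of $x$:
\[
\Psi^2=\sum_{|n|\geq2}\bigl(|c_n'|^2+\xi_n^2|c_n|^2\bigr),\qquad Z=|a'|+|h|+|h'|+\Psi,\qquad N=|a|+Z .
\]
Then $|\phi|\lesssim N$ and $|\phi_\perp|+\av{(\partial_x\phi)^2}^{1/2}\lesssim Z$. By Lemmas \ref{le:id} and \ref{le:bd}, $N$ is continuous and tends to $0$ at infinity, and
\begin{equation}\label{eq:N}
0<A:=\max N\lesssim E,\qquad\int N^2\lesssim E .
\end{equation}
Since $[\phi_\star^2]_1=0$, the equations \eqref{eq:cn} for $n=0$ and $n=1$ give
\begin{gather}
h=\tfrac12e^{-|\cdot|}*\av q,\qquad|q|\lesssim|U|N^2+N^3,\label{eq:h}\\
a''=\lambda a-\tfrac18|a|^2a-g,\qquad|g|\lesssim|U|NZ+N^2Z+N^4 .\label{eq:a}
\end{gather}
Set
\[
I=|a'|^2-\lambda|a|^2+\tfrac1{16}|a|^4,\qquad\text{so that}\qquad I'=-2\RE\bar a'g .
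\]
We have $2\av{F(\phi)}=\frac1{32}|a|^4+O(N^3Z+N^5)$. The identities \eqref{eq:id} therefore yield
\begin{gather}
\tfrac12I+(h')^2+\Psi^2=H+h^2+O(N^3Z+N^5),\qquad|H(x)|\lesssim\int_{D_x}|U|N^2Z,\label{eq:I}\\
|\IM\bar aa'|\lesssim\Psi^2 .\label{eq:fl}
\end{gather}
In particular, with $\lambda_+=\max(\lambda,0)$,
\begin{equation}\label{eq:Z}
Z^2\lesssim\lambda_+N^2+h^2+|H|+N^4 .
\end{equation}

\begin{lemma}\label{le:dom}
We have $\lambda>0$. With $\eps=\sqrt\lambda$, we have $A\approx\eps$, $\max|a|=4\eps(1+O(E))$, and
\[
Z\lesssim\eps^2,\qquad|I|\lesssim\eps^4E\qquad\text{on }\R .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:h} and \eqref{eq:I}, $|h|\lesssim A^2$ and $|H|\lesssim A^2\|Z\|_{L^\infty}$. Thus \eqref{eq:Z} gives $Z\lesssim\sqrt{\lambda_+}A+A^2=o(A)$, and $\max|a|\approx A$. If $\lambda>0$, the convolution formula of Lemma \ref{le:gr} applied to \eqref{eq:a} gives $A\lesssim\lambda^{-1}A^3+\lambda^{-1/2}A^2$, that is, $\lambda\lesssim A^2$. In all cases,
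\[
Z\lesssim A^2 .
\]

We next improve the bound on the radiation $\Psi$ away from the origin. Write
\begin{equation}\label{eq:q}
q=U\phi^2+\tfrac16\phi_\star^3+\tilde q,\qquad\int\sup_t|\tilde q|\lesssim\int(N^2Z+N^4)\lesssim A^2E .
\end{equation}
By \eqref{eq:vo},
\[
\Psi(x)^2=\frac12\sum_{|n|\geq2}\sum_\pm\Bigl|\int_{D_x}e^{\pm i\xi_nx'}[q]_n(x')dx'\Bigr|^2 .
\]
By Minkowski's inequality and Parseval's identity, the contributions of $U\phi^2$ and $\tilde q$ to $\Psi(x)$ are $O(A^2\int_{D_x}|U|)$ and $O(A^2E)$. The term $\phi_\star^3$ contributes only for $n=\pm3$, and an integration by parts gives
\[
\Bigl|\int_{D_x}e^{\pm i\xi_3x'}a^3\,dx'\Bigr|\lesssim A^3+\int|a|^2|a'|\lesssim A^2E .
\]
Using also \eqref{eq:h}, \eqref{eq:I} and the decay of $U$, we find that, for $|x|\geq E^{-1/2}$,
\[
\Psi+|h|+|h'|\lesssim A^2E,\qquad|H|\lesssim A^4E,\qquad\text{hence}\qquad|I|\lesssim A^4E .
\]
Since $|I'|\lesssim A^5|U|+A^6$ and $A\lesssim E$, the last bound extends to all $x\in\R$.

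At a maximum point of $|a|$, we have $\RE\bar aa'=0$, so $|a'|\lesssim A^3$ by \eqref{eq:fl}. The bound on $I$ at this point reads $\lambda=\frac1{16}\max|a|^2+O(A^2E)$. This completes the proof.
\end{proof}

In particular, $\omega<1$ and $\eps\lesssim E$. Since $a\neq0$, the minimal period of $\phi$ is exactly $2\pi/\omega$.

\subsection{Decomposition of the dominant mode}
Let $b(y)=\eps^{-1}a(y/\eps)$. By \eqref{eq:a} and Lemma \ref{le:dom}, $|g|\lesssim\eps^3(|U|+N)$. Therefore
\begin{equation}\label{eq:b}
b''=b-\tfrac18|b|^2b-\tilde g,\qquad\|\tilde g\|_{L^2}^2\lesssim\eps .
\end{equation}
Moreover, by Lemma \ref{le:dom} and \eqref{eq:fl}, uniformly on $\R$,
\[
|b|+|b'|\lesssim1,\qquad|b'|^2-|b|^2+\tfrac1{16}|b|^4\to0,\qquad\IM\bar bb'\to0 .
\]
Hence any sequence of translates of $b$ has a subsequence that converges in $\mathcal C^1_{\rm loc}$. The limit solves $B''=B-\frac18|B|^2B$, and its two first integrals vanish. Thus
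\begin{equation}\label{eq:alt}
\text{every limit of translates of $b$ is $0$ or of the form $e^{-i\theta}Q(\cdot-r)$.}
\end{equation}

The set of critical points of $|b|^2$ at which $|b|\geq1$ is nonempty and bounded. Let $r_1<\dots<r_J$ be a maximal subset of it with mutual distances at least $1$. Define $\theta_j$ by $b(r_j)=|b(r_j)|e^{-i\theta_j}$, and let $\mathcal O_L=\{y:\min_j|y-r_j|>L\}$. We claim that, for every fixed $L\geq1$,
\begin{gather}
\max_j\|e^{i\theta_j}b(\cdot+r_j)-Q\|_{\mathcal C^1([-L,L])}\to0,\qquad\inf_{i\neq j}|r_i-r_j|\to+\infty,\label{eq:near}\\
\limsup_k\|b\|_{L^\infty(\mathcal O_L)}\leq Q(L-1).\label{eq:far}
\end{gather}
Indeed, for any choice of $j=j(k)$, the only possible limit of $e^{i\theta_j}b(\cdot+r_j)$ is $Q$, by \eqref{eq:alt}. Since $0$ is the only critical point of $Q$, this proves \eqref{eq:near}. Next, suppose that $y_k\in\mathcal O_L$ and $b(\cdot+y_k)\to e^{-i\theta}Q(\cdot-r)$. Then $|b|$ has a local maximum, of value $4+o(1)$, at a point $y_k+r+o(1)$. By maximality, this point is within distance $1$ of some $r_j$. Hence $|r|\geq L-1$, which proves \eqref{eq:far}.

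Let $S=\sum_je^{-i\theta_j}Q(\cdot-r_j)$. On the set of points whose nearest center is $r_j$, the sum of the terms of $S$ with index $i\neq j$ is $o(1)$ in $L^2\cap L^\infty$, uniformly in $j$. This follows from the separation of the centers and the exponential decay of $Q$. Consequently, $\|S\|_{L^2}^2=32J(1+o(1))$. Letting $k\to\infty$ and then $L\to\infty$ in \eqref{eq:near} and \eqref{eq:far}, we get
\begin{equation}\label{eq:Li}
\|b-S\|_{L^\infty}\to0 .
\end{equation}

The gaps between the centers may be very long, so the $L^2$ norm needs a separate argument. For $L$ large, $|b|\leq1$ on $\mathcal O_L$. Multiply \eqref{eq:b} by $\bar b$ and integrate over $\mathcal O_L$. There are $2J$ boundary terms, which are controlled by \eqref{eq:near}. We obtain
\[
\int_{\mathcal O_L}|b|^2\lesssim J(e^{-2L}+o(1))+\|\tilde g\|_{L^2}^2\lesssim J(e^{-2L}+o(1)).
\]
The function $S$ satisfies the same bound, and $\int_{\R\setminus\mathcal O_L}|b-S|^2=o(J)$ by \eqref{eq:Li}. Since $L$ is arbitrary,
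\begin{equation}\label{eq:L2}
\|b-S\|_{L^2}^2=o(J),\qquad\|a\|_{L^2}^2=\eps\|b\|_{L^2}^2=32J\eps(1+o(1)).
\end{equation}

It remains to estimate $\phi_\perp$. By \eqref{eq:h} and \eqref{eq:N}, $\|h\|_{L^2}^2\leq\av{\|q\|_{L^2}^2}\lesssim\eps^4$. By \eqref{eq:I}, $\int|H|\lesssim\eps^4$. Integrating \eqref{eq:Z}, we get
\[
\int Z^2\lesssim\eps^2E .
\]
The function $\phi_\perp$ solves the linear Klein-Gordon equation whose source is $q$ without its modes $\pm1$. The energy inequality over one period, whose length is close to $2\pi$, gives
\begin{equation}\label{eq:perp}
\sup_t\|(\phi_\perp,\partial_t\phi_\perp)(t)\|_{H^1\times L^2}^2\lesssim\int Z^2+\av{\|q\|_{L^2}^2}\lesssim\eps^2E .
\end{equation}
By Lemma \ref{le:bd}, $E=\frac12\|a\|_{L^2}^2+o(E)$. Together with \eqref{eq:L2}, this proves (i) of Theorem \ref{th:1}. Finally,
\[
\eta=\eps\RE\bigl((b-S)(\eps x)e^{i\omega t}\bigr)+\phi_\perp .
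\]
Thus (ii) follows from \eqref{eq:near}, \eqref{eq:Li}, \eqref{eq:L2}, \eqref{eq:perp}, and the bounds $|\phi_\perp|\lesssim\eps^2$ and $\|a'\|_{L^2}^2+\eps^3\|S'\|_{L^2}^2\lesssim\eps^2E$.

\subsection{The Fermi golden rule}
As in \cite{KM1}, we use the solvability condition for the second harmonic. By Lemma \ref{le:gr},
\begin{equation}\label{eq:sol}
\int e^{-i\xi_2x}[q]_2\,dx=0,\qquad\text{where }\xi_2\to\sqrt3 .
\end{equation}
We have $[\phi_\star^2]_2=\frac14a^2$, $[\phi_\star^3]_2=0$ and $|a(x)-a(0)|\lesssim\eps^2|x|$. Hence \eqref{eq:q} gives
\[
\bigl\|[q]_2-\tfrac14a(0)^2U\bigr\|_{L^1}\lesssim\eps^3+\eps^2E\lesssim\eps^2E .
\]
It follows that $|\widehat U(\xi_2)||b(0)|^2\lesssim E$. If $\widehat U(\sqrt3)\neq0$, then $b(0)\to0$, and \eqref{eq:near} implies $\min_j|r_j|\to+\infty$. The proof of Theorem \ref{th:1} is complete.

\section{Proof of Theorem \ref{th:2}}

We use Hirota's four-soliton formula \cite{Hi}. Let $0<\eps_2<\eps_1<\frac12$ and $\omega_l=\sqrt{1-\eps_l^2}$. For $C_1,C_2>0$, set
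\[
z_{1,2}=\eps_1\pm i\omega_1,\quad z_{3,4}=\eps_2\pm i\omega_2,\quad e_{1,2}=C_1e^{\eps_1x\pm i\omega_1t},\quad e_{3,4}=C_2e^{\eps_2x\pm i\omega_2t},
\]
and
\[
\mathcal T=\sum_{\mathcal J\subset\{1,2,3,4\}}i^{|\mathcal J|}\prod_{j\in\mathcal J}e_j\prod_{j,l\in\mathcal J,\ j<l}\Gamma_{jl},\qquad\Gamma_{jl}=\Bigl(\frac{z_j-z_l}{z_j+z_l}\Bigr)^2 .
\]
Then $4\arg\mathcal T$ solves the sine-Gordon equation wherever $\mathcal T\neq0$. One computes
\[
\Gamma_{12}=-\frac{\omega_1^2}{\eps_1^2},\qquad\Gamma_{34}=-\frac{\omega_2^2}{\eps_2^2},\qquad\Gamma_{13}\Gamma_{23}=\Gamma_{14}\Gamma_{24}=\Bigl(\frac{\eps_1-\eps_2}{\eps_1+\eps_2}\Bigr)^2=:\Gamma .
\]
Take $C_1=\eps_1/\omega_1$ and $C_2=\Gamma^{-1}e^{-\eps_2L}\eps_2/\omega_2$, with $L$ large. Let
\[
\mathcal T_l(t,x)=1+e^{2\eps_lx}+2i\frac{\eps_l}{\omega_l}e^{\eps_lx}\cos\omega_lt,\qquad\text{so that}\qquad\mathcal B_{\eps_l}=4\arg\mathcal T_l .
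\]
The terms of $\mathcal T$ with $\mathcal J\subset\{1,2\}$ add up to $\mathcal T_1(t,x)$. Those with $\mathcal J\supset\{1,2\}$ add up to $e^{2\eps_1x}\mathcal T_2(t,x-L)$. Hence, with constants independent of $L$,
\[
\mathcal T=\begin{cases}\mathcal T_1(t,x)\bigl(1+O(e^{\eps_2(x-L)})\bigr)&\text{for }x\leq L/2,\\
e^{2\eps_1x}\mathcal T_2(t,x-L)\bigl(1+O(e^{-\eps_1x})\bigr)&\text{for }x\geq L/2,\end{cases}
\]
and the first derivatives of the error terms satisfy the same bounds. For $L$ large, $\RE\mathcal T>0$, so $\phi^L=4\arg\mathcal T$ is a global solution. As $L\to+\infty$, we have $E(\phi^L)\to16(\eps_1+\eps_2)$, and
\begin{equation}\label{eq:two}
\phi^L(t,x)-\mathcal B_{\eps_1}(t,x)-\mathcal B_{\eps_2}(t,x-L)\to0
\end{equation}
in the energy norm, uniformly in time.

Now fix $\beta>0$. For large integers $k$, choose
\[
T_k=2\pi(k+\beta),\qquad\omega_1=\frac{k-1}{k+\beta},\qquad\omega_2=\frac k{k+\beta}.
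\]
Then $\phi^L$ is $T_k$-periodic, $k\eps_1^2\to2(1+\beta)$ and $k\eps_2^2\to2\beta$. Let $\phi_k=\phi^{L_k}$, with $L_k$ so large that the errors in the energy and in \eqref{eq:two} are $o(k^{-1/2})$. Then (H2) holds, (H3) holds with an absolute constant, and
\[
T_kE_k^2\to1024\pi\bigl(\sqrt{1+\beta}+\sqrt\beta\bigr)^2 .
\]
This limit takes every value in $(1024\pi,+\infty)$ as $\beta$ varies. Since $\mathcal B_\eps=\eps Q(\eps x)\cos\omega t+O(\eps^{5/2})$ in $L^2$, we have
\[
\|[\phi_k]_{k-1}\|_{L^2}^2=8\eps_1(1+o(1)),\qquad\|[\phi_k]_k\|_{L^2}^2=8\eps_2(1+o(1)).
\]
The integers $k-1$ and $k$ are coprime, so $T_k$ is the minimal period. Given $\omega$ and $a$, choose $l\in\{1,2\}$ with $\omega_l\neq|\omega|$. The long-time average of $(\phi_k-\RE(ae^{i\omega t}))e^{-i\omega_lt}$ is then one of these two coefficients, which proves \eqref{eq:poly}. The case $\tau=1024\pi$ follows by a diagonal argument as $\beta\to0$.

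\section{Proof of Theorem \ref{th:3}}

We keep the notation introduced from Section \ref{s:dom} on, and we set $\gamma=\frac16\min(1,\gamma_0)$.

\subsection{Pointwise domination}
When $U$ decays exponentially, the mode $a$ dominates at every point, even between the bumps.

\begin{lemma}\label{le:pt}
The function $a$ does not vanish, and
\[
Z\lesssim\eps|a|,\qquad|h|\lesssim|a|^2,\qquad|H|\lesssim\eps|a|^3e^{-\gamma_0|x|}\qquad\text{on }\R .
\]
\end{lemma}
\begin{proof}
Let $m(x)=\max_{x'}e^{-\gamma|x-x'|}N(x')$. Then $0<m\lesssim\eps$ and $N(x')\leq m(x')\leq e^{\gamma|x-x'|}m(x)$. Set $\Lambda=\sup Z/m\leq1$. By \eqref{eq:h} and \eqref{eq:I},
\[
|h|\lesssim m^2,\qquad|H|\lesssim\Lambda m^3e^{-\gamma_0|x|}.
\]
Thus \eqref{eq:Z} gives $\Lambda^2\lesssim\eps^2+\eps\Lambda$, that is, $Z\lesssim\eps m$. It remains to prove that $m\lesssim|a|$.

Fix $x$, and let $x'$ realize the maximum defining $m(x)$. Then $m(x')=N(x')$. Since $N-|a|$ and $|a'|$ are $O(\eps m)$, we have
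\[
|a|\geq(1-C\eps)N(x')\qquad\text{on }[x'-1,x'+1].
\]
If $|x-x'|>1$, testing the maximum at the endpoint of this interval closest to $x$ gives $m(x)\geq e^\gamma(1-C\eps)m(x)$, which is absurd. Hence $|x-x'|\leq1$, and $|a(x)|\geq\frac12N(x')\geq\frac12m(x)$.
\end{proof}

After a translation in time, we may assume that $a_0=a(0)>0$. Since $|a'|+|\phi_\perp|\lesssim\eps|a|$, we have
\begin{equation}\label{eq:a0}
N\lesssim a_0e^{\gamma|x|},\qquad|\phi^2-a_0^2\cos^2\omega t|+|\phi_\star^2-a_0^2\cos^2\omega t|\lesssim\eps a_0^2e^{2\gamma|x|}.
\end{equation}

\subsection{The phases}
Let $\varrho=\RE(a'/a)$, so that $|\varrho|\lesssim\eps$. By \eqref{eq:a}, \eqref{eq:I} and Lemma \ref{le:pt},
\[
\varrho'\geq\RE\frac{a''}a-\frac{|a'|^2}{|a|^2}\geq-\frac I{|a|^2}-\frac{|a|^2}{16}-\frac{|g|}{|a|}\geq\frac{2\Psi^2}{|a|^2}-C|a|^2-C\eps^2e^{-\gamma_0|x|}.
\]
Integrating over $\R$ gives $\int\Psi^2/|a|^2\lesssim E$. By \eqref{eq:fl},
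\[
\int|(\arg a)'|=\int\frac{|\IM\bar aa'|}{|a|^2}\lesssim E .
\]
Thus $\theta_j=\theta_1+O(E)$ modulo $2\pi$, uniformly in $j$. Replacing every $\theta_j$ by $\theta_1$ changes $S$ and $S'$ by $O(E)\sum_jQ(\cdot-r_j)$. This does not affect (ii) of Theorem \ref{th:1}, and (i) of Theorem \ref{th:3} follows.

\subsection{The location of the bumps}
Assume that $\widehat U(\sqrt3)\neq0$. By reflection in $x$, it is enough to prove that $r_1\to-\infty$. If this fails, then $r_1\to+\infty$ along a subsequence, by (iii) of Theorem \ref{th:1}. We show that the radiation emitted near the origin then contradicts \eqref{eq:id}.

By \eqref{eq:far}, $|a|=o(\eps)$ uniformly on $(-\infty,0]$. On this half-line, \eqref{eq:a} and Lemma \ref{le:pt} give
\[
(|a|^2)''\geq2\RE\bar aa''=2\eps^2(1+o(1))|a|^2\geq\eps^2|a|^2 .
\]
By the maximum principle, $|a(x)|^2\leq a_0^2e^{\eps x}$ for $x\leq0$. Hence $\int_{-\infty}^0|a|^3\lesssim a_0^3/\eps=o(a_0^2)$. Together with \eqref{eq:a0}, this shows that $q^\flat=q-a_0^2U\cos^2\omega t$ satisfies, uniformly in $x\in\R$,
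\[
\sup_t|q^\flat(t,x)|+\int_{-\infty}^x\sup_t|q^\flat|=o(a_0^2)e^{3\gamma|x|}.
\]
Let $Y_0=\frac12e^{-|\cdot|}*U$, and let $Y_2$ be the solution of $-Y_2''-\xi_2^2Y_2=U$ with $(Y_2,Y_2')(-\infty)=0$. These functions and their derivatives are bounded. We use \eqref{eq:h} for $n=0$, and \eqref{eq:vo}, integrating from $-\infty$, for $|n|\geq2$. By Minkowski's inequality and Parseval's identity, we obtain
\[
\phi_\perp=\frac{a_0^2}2(Y_0+Y_2\cos2\omega t)+\phi^\flat,\qquad\sup_t|\phi^\flat|+\av{(\partial_x\phi^\flat)^2}^{1/2}=o(a_0^2)e^{3\gamma|x|}.
\]
Now $\av{\phi_\star^2\partial_x\phi_\star}=0$ and $\av{(\partial_x\phi)^2}^{1/2}\lesssim\eps|a|$. Using \eqref{eq:a0} again,
\[
\av{\phi^2\partial_x\phi}=\av{\phi_\star^2\partial_x\phi_\perp}+\av{(\phi+\phi_\star)\phi_\perp\partial_x\phi}=\frac{a_0^4}4\Bigl(Y_0'+\frac12Y_2'\Bigr)+o(a_0^4)e^{5\gamma|x|}.
\]
Moreover,
\[
\int UY_0'=\int(Y_0-Y_0'')Y_0'=0,\qquad\int UY_2'=-\frac12\bigl((Y_2')^2+\xi_2^2Y_2^2\bigr)(+\infty)=-\frac12|\widehat U(\xi_2)|^2 .
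\]
Therefore \eqref{eq:id} gives
\[
0=\int H'=\frac{a_0^4}8\bigl(|\widehat U(\sqrt3)|^2+o(1)\bigr).
\]
Since $a_0>0$, this is a contradiction, and (ii) is proved.

\subsection{Odd nonlinearities}
Assume that $p$, and hence $f$, is odd. For a periodic function $G$, let $G^{\rm e}(t)=\frac12(G(t)+G(t+\pi/\omega))$ be the sum of its even harmonics. By oddness and the mean value theorem,
\[
|f(\phi)^{\rm e}|=\tfrac12\bigl|f(\phi(t))-f(-\phi(t+\pi/\omega))\bigr|\lesssim N^2|\phi^{\rm e}| .
\]
Let $\Sigma=\sup_x\|\phi^{\rm e}(\cdot,x)\|_{L^2_t}$. By \eqref{eq:N}, $\|f(\phi)^{\rm e}\|_{L^1_xL^2_t}\lesssim E\Sigma$. For even $n$, we have $|1-n^2\omega^2|\geq1$. Thus Lemma \ref{le:gr}, Minkowski's inequality and \eqref{eq:a0} give
\[
\Sigma\leq\|q^{\rm e}\|_{L^1_xL^2_t}\lesssim\int|U|N^2+E\Sigma\lesssim a_0^2+E\Sigma .
\]
Hence $\Sigma\lesssim a_0^2$. Using \eqref{eq:a0} once more,
\[
\bigl\|[q]_2-\tfrac14a_0^2U\bigr\|_{L^1}\lesssim\eps a_0^2+E\Sigma\lesssim Ea_0^2 .
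\]
We insert this in \eqref{eq:sol} and divide by $a_0^2>0$, to find $|\widehat U(\xi_2)|\lesssim E$. Letting $k\to+\infty$ gives $\widehat U(\sqrt3)=0$. This proves (iii) and completes the proof of Theorem \ref{th:3}.

\end{document}
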